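\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Frac}{Frac}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}
\newcommand{\Cp}{\mathbb C_p}\newcommand{\A}{\mathbb A}\newcommand{\B}{\mathbb B}
\newcommand{\D}{\mathbb D}\newcommand{\X}{\mathbf X}\newcommand{\Y}{\mathbf Y}
\newcommand{\cM}{\mathcal M}\newcommand{\cA}{\mathcal A}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{deftn}[theo]{Definition}
\newtheorem{ex}[theo]{Example}
\newtheorem{rem}[theo]{Remark}
\newtheorem{algo}{Algorithm}

\title{Computing the homotopy type of $p$-adic affinoid spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

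\begin{document}
\maketitle

\begin{abstract}
A quotient of a Tate algebra defines a compact Berkovich space. For polynomial equations, Hrushovski and Loeser proved that this space has the homotopy type of a finite simplicial complex. We show that, over a $p$-adic field, such a complex can be computed in deterministic polynomial time when the number of variables is fixed, and in doubly exponential time in general. Nothing is assumed about the singularities, the reduction or the prime $p$. The same bounds hold for the Betti numbers over $\Cp$. The results extend to quasi-projective varieties and to smooth complete intersections of Tate series known at finite precision.
\end{abstract}

\section{Introduction}

Real algebraic geometry is effective in two senses: one can compute with equations, and one can compute the shape of the sets they define. The second ability comes from cylindrical decomposition, which triangulates a semi-algebraic set in polynomial time when the dimension is fixed~\cite{Col,SS}.

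Over the $p$-adics, the first ability was provided by Caruso, Vaccon and Verron~\cite{CVV}, whose Gr\"obner bases allow one to compute with ideals of Tate algebras. This article supplies the second one, up to homotopy. We consider subsets of the Berkovich unit polydisc $\B^n$ of the form
\begin{equation}\label{eq:S}
S=\bigcup_a\ \bigcap_{i\in I_a}\ \{x\in\B^n : |f_i(x)|\le |g_i(x)|\},
\end{equation}
for finitely many polynomials $f_i,g_i$. They include the spectra of quotients of Tate algebras by polynomial ideals, and finite unions of their rational subdomains.

Let $\tau$ be the sum of $p$, the largest degree and the bit length of the input. Our main result (Theorem~\ref{theo:main}) is that \emph{a finite simplicial complex homotopy equivalent to $S$ can be computed in $\tau^{2^{O(n)}}$ bit operations}. The Betti numbers of $S$ over $\Cp$ are computable within the same bound (Theorem~\ref{theo:betti}). As far as we know, no complexity bound was available for either problem in dimension at least~$2$.

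There are two main obstacles. First, one cannot read the answer off a semistable model, because such models are not known to exist. Second, if one projects and argues by induction, as over $\R$, one meets wild ramification: an \'etale cover of a $p$-adic disc need not be trivial. We show that a slightly larger projection operator forces the monodromy over each relevant disc to be a $p$-group, and that this suffices for lifting homotopies. The outcome is an explicit retraction onto the set of extensions of the Gauss valuations along a triangular polynomial map. We then prove that these extensions are separated by polynomials of small degree, which reduces their computation to linear algebra.

\medskip\noindent{\it Related works.}
Berkovich~\cite{Be99} constructed skeleta from polystable models. Hrushovski and Loeser proved, by model theory, that every semi-algebraic subset of the analytification of a quasi-projective variety has the homotopy type of a finite complex~\cite[Ch.~14]{HL}. We borrow from them the ideas of working along a tower of curves and of inflating points. Our retraction does not rely on their theorem, but we use that theorem for passing to the limit in Proposition~\ref{prop:compare} and Theorem~\ref{theo:var}. Ducros~\cite{Du} proved that extensions of Gauss valuations form a piecewise linear space and are separated by finitely many functions; \S\S\ref{ssec:poly}--\ref{ssec:infty} give a quantitative version in our setting. Basu and Patel~\cite{BP} bounded Betti numbers in definable families. For curves there are explicit methods, for tame covers~\cite{He} and in the wild case~\cite{AW,Os}. Our use of all derivatives imitates Thom's lemma. The count in Proposition~\ref{prop:peak} combines the valuation-first ordering of~\cite{CVV} with the technique of Newton--Okounkov bodies~\cite{KK}. Lemma~\ref{lem:annulus} is an explicit form of the principle that \'etale covers of long annuli are Kummer in the middle~\cite{Lu}.

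\medskip\noindent{\it Structure of the article.}
In \S\ref{sec:skel}, we construct the retraction and describe its image. The algorithms are in \S\ref{sec:algo}. Varieties and Tate series are treated in \S\ref{sec:appl}.

\medskip\noindent{\it Notations.}
The input includes a number field $k$ and a prime of $k$ above $p$. The completion is $K$, with uniformizer $\pi\in k$ and $\val(\pi)=1$. The element $\pi$ and the coefficients of the $f_i,g_i$ are algebraic integers. A quantity is \emph{moderate} if it is bounded by $\tau^{2^{O(n)}}$; all such bounds below are effective. A moderate quantity raised to a power $2^{O(n)}$ is still moderate.

We write $\X=(X_1,\dots,X_n)$, $\A^n$ for the Berkovich affine space, and $v_y(f)=\val f(y)$. The letter $L$ denotes a complete algebraically closed extension of $K$, enlarged when necessary. We use the following standard facts~\cite{Be90,Be93}. The spectrum of an affinoid algebra without zero divisors is connected. A finite flat morphism is proper and open. A space over $K$ is the quotient of its base change to $\Cp$ by the Galois group.

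\section{Skeleta of towers of polynomials}\label{sec:skel}

Throughout this section, $K$ may be replaced as base field by a finite extension or by $\Cp$, unless stated otherwise. The normalization of $\val$ and the constants we introduce are then left unchanged.

\subsection{Towers}

For a monic polynomial $P(T)$ of degree $e\ge1$, let $P^\sharp$ be the product $PP'\cdots P^{(e-1)}$, made monic. The \emph{critical coefficients} of $P$ are the nonzero coefficients of $\prod_{\beta,\beta'}(T-\beta+\beta')$, where $\beta,\beta'$ run over the roots of $P^\sharp$ with multiplicity.

\begin{deftn}
A \emph{tower} is a sequence $F_i\in k[X_1,\dots,X_i]$, $1\le i\le n$, such that:

(1) $F_i$ has total degree $d_i\ge1$ and is monic of degree $d_i$ in $X_i$;

(2) for $i<n$, each critical coefficient of $F_{i+1}$, as a polynomial in $X_{i+1}$, divides $F_i$.
\end{deftn}

We call \emph{input polynomials} the nonzero $f_i$ and $g_i$, the original coordinates and the constant~$1$.

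\begin{lem}\label{lem:tower}
In moderate time, one can compute a change of variables in $\mathrm{GL}_n(\Z)$ and a tower such that all input polynomials divide $F_n$.
\end{lem}

\begin{proof}
Let $G$ be their product and $e$ its degree. Some substitution $X_i\leftarrow X_i+\lambda_iX_n$ ($i<n$) with $0\le\lambda_i\le e$ makes the coefficient of $X_n^e$ nonzero. Dividing by it gives $F_n$. We repeat this in $n-1$ variables, with $G$ replaced by the product of $X_1$ and of the critical coefficients of $F_n$. Later substitutions preserve what has been achieved. Each step raises the degree to a bounded power and multiplies the bit size of the coefficients by a polynomial in $\tau$ and the degree.
\end{proof}

We fix such a tower. A tuple $c$ in a valued extension of a field $K_0$ is \emph{generic} over $K_0$ if $|\sum a_mc^m|=\max|a_m||c^m|$ for all polynomials over $K_0$. Zero entries are allowed. Genericity persists when $K_0$ is replaced by an algebraic extension.

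\begin{deftn}
For $0\le j\le n$, let $\Sigma_j\subset\A^n$ be the set of points at which $(F_{j+1},\dots,F_n)$ is generic over the field generated by the values of $X_1,\dots,X_j$.
\end{deftn}

Thus $\Sigma_n=\A^n$. The set $\Sigma_j$ is the preimage, under the finite flat map $(X_1,\dots,X_j,F_{j+1},\dots,F_n)$, of a closed set of relative Gauss points homeomorphic to $\A^j\times\R_{\ge0}^{n-j}$. The resulting map
\[\varphi_j:\Sigma_j\to\A^j\times\R_{\ge0}^{n-j}\]
is therefore proper and open, with finite fibres.

\subsection{About covers of discs}

\begin{ex}
The curve $T^{p+1}-XT+1=0$ is \'etale over the disc $|X|\le\rho$ for $\rho$ slightly larger than $1$. The preimage of this disc is an annulus, with two points above the Gauss point. So avoiding the discriminant does not ensure that paths lift uniquely.
\end{ex}

Let $R=L\{u\}$ be the Tate algebra in one variable, and $\bar R$ its integral closure in an algebraic closure of $\Frac R$. The spectral norm $\|\cdot\|$ on $\bar R$ is Galois invariant.

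\begin{deftn}
An element of $\bar R$ is \emph{steady} if it has the form $a(1+\varepsilon)$ with $a\in L$ and $\|\varepsilon\|<1$.
\end{deftn}

Products of steady elements are steady, and nonzero steady elements are units. Every unit of $R$ is steady.

\begin{lem}\label{lem:steady}
(1) The roots of a nonzero polynomial with steady coefficients are steady.

(2) A subgroup of the Galois group which stabilizes a finite subset of $\bar R$ with steady differences acts on it through a $p$-group.
\end{lem}

\begin{proof}
(1) Let $\sum a_l(1+\varepsilon_l)\phi^l=0$. We may assume $\phi\ne0$ and $a_0\neq0$. At each point of the spectrum of $R[\phi,(\varepsilon_l)_l]$ we have $|\sum a_l\phi^l|<\max|a_l\phi^l|$. Factoring $\sum a_lT^l$, we find a root $\alpha\in L$ with $|\phi-\alpha|<|\alpha|$ at that point. The open sets $\{|\phi-\alpha|<|\alpha|\}$ are pairwise equal or disjoint. Since the spectrum is connected and compact, $\|\phi/\alpha-1\|<1$ for some $\alpha$.

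(2) Suppose that $\sigma$ acts with prime order $\ell\ne p$, and pick $\zeta$ in the set with $\omega=\sigma\zeta-\zeta\neq0$. Write $\omega=a(1+\varepsilon)$. Then $0=\sum_{i<\ell}\sigma^i\omega=a(\ell+\sum_i\sigma^i\varepsilon)$, which contradicts $|\ell|=1$.
\end{proof}

The next lemma is the analogue for discs of the classical fact that a connected \'etale Galois $p$-cover of the affine line in characteristic $p$ has one point at infinity.

\begin{lem}\label{lem:pgroup}
The Gauss norm extends uniquely to any Galois extension of $\Frac R$ of $p$-power degree which is unramified at all maximal ideals of $R$.
\end{lem}

\begin{proof}
Otherwise a decomposition group lies in a normal subgroup of index $p$. Some cyclic subextension of degree $p$ then embeds into the completion $\mathcal H$ of $\Frac R$. Since $R$ is principal and the extension is unramified, it is generated by an element $y\in\mathcal H$ with $y^p\in R^\times$. After scaling, $|y^p-1|<1$, so $|y-1|<1$.

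By partial fractions, $\mathcal H$ is the orthogonal sum of $R$ and of the closure of the space of rational functions which vanish at infinity and have all their poles in the unit disc. Write $y=y_0+\varepsilon$ accordingly. Then $0<|\varepsilon|<1$ and $|y_0-1|<1$. The element $y^p-y_0^p$ of $R$ equals $p\varepsilon+\varepsilon^p$ up to terms of norm $<|p\varepsilon|$. After normalization and reduction, we find that $a\tilde\varepsilon+b\tilde\varepsilon^p$ is a polynomial for some constants $(a,b)\ne(0,0)$. Here $\tilde\varepsilon$ is a nonzero rational function vanishing at infinity. It has a finite pole, which gives a contradiction.
\end{proof}

\begin{prop}\label{prop:disc}
Let $j\ge1$, let $x\in L^n$ represent a point of $\Sigma_j$, and put $c_i=F_i(x)$. Let $\D$ be a closed disc with centre $x_j$ and radius in $|L^\times|$, containing no root of $F_j(x_1,\dots,x_{j-1},T)$. Let $Z\to\D$ be the finite flat cover defined by
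\[X_i=x_i\ \ (i<j),\qquad X_j\in\D,\qquad F_i=c_i\ \ (i>j).\]
Then each connected component of $Z$ has exactly one point above the Gauss point of $\D$. Moreover $|g|$ is constant on each component whenever $g$ divides some $F_i$.
\end{prop}

\begin{proof}
Identify $R$ with the ring of $\D$. For $i\ge j$, let $\Xi_i\subset\bar R^i$ be the set of solutions of the equations of index at most $i$, the $j$th entry being the function $X_j\in R$. Let $M_i$ be the Galois extension of $\Frac R$ they generate. We prove by induction that the divisors of $F_i$ take steady values on $\Xi_i$, and that $M_i$ is unramified of $p$-power degree. For $i=j$, these values are units of $R$.

Let $\xi\in\Xi_i$, $P=F_{i+1}(\xi,T)$ and $c=c_{i+1}$. By the induction hypothesis and Lemma~\ref{lem:steady}, the differences of the roots of $P^\sharp$ are steady. Hence $P^{(l)}(\beta)$ is steady for all $l$ and all roots $\beta$ of $P^\sharp$. In writing $P(\beta)=a(1+\varepsilon)$, we may take for $a$ the value of $P(\beta)$ at a point above $x_j$. This value is algebraic over $K(x_1,\dots,x_j,c_{j+1},\dots,c_i)$, so genericity gives $|a-c|=\max(|a|,|c|)$. Thus $P(\beta)-c$ is steady too.

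Now let $\zeta,\zeta'$ be roots of $P-c$. We have just seen that $P(\beta+T)-c$ has steady coefficients, so $\zeta-\beta$ is steady. It follows that the divisors of $F_{i+1}$ are steady at $(\xi,\zeta)$, and that all $P^{(l)}(\zeta)$ are steady. Applying Lemma~\ref{lem:steady} to $P(\zeta+T)-c$, we find that $\zeta'-\zeta$ is steady. The Galois group of $P-c$ over $M_i$ is therefore a $p$-group. Its inertia groups are trivial, because the nonzero $\zeta'-\zeta$ are units. This completes the induction.

The irreducible components of $Z$ correspond to the Galois orbits in $\Xi_n$. They are disjoint, since two elements of $\Xi_n$ differ by a unit in the first entry where they differ. Their function fields embed into $M_n$, so Lemma~\ref{lem:pgroup} applies.
\end{proof}

\subsection{The retraction}

Fix $j\ge1$. For $b\in\A^j$ represented by $x\in L^j$, let $\rho(b)$ be the distance from $x_j$ to the roots of $F_j(x_1,\dots,x_{j-1},T)$. This function is continuous. Indeed $\rho\le|F_j|^{1/d_j}$, and $\rho^{-1}=\max_{l\ge1}|\partial_j^lF_j/(l!F_j)|^{1/l}$ where $F_j\ne0$. We define a homotopy $h:\A^j\times[0,1]\to\A^j$ by
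\[|g(h(b,t))|=\max_l\,|(\partial_j^lg/l!)(b)|\,(t\rho(b))^l .\]
It replaces $x_j$ by the Gauss point of the disc of radius $t\rho(b)$ around it.

The value of $F_j$ is generic over $K(x_1,\dots,x_{j-1})$ exactly when $x_j$ realizes, over the algebraic closure of this field, the Gauss point of a disc of radius $\ge0$ centred at a root. Hence $h$ is a strong deformation retraction onto the set $G_j$ of such points. Moreover $\Sigma_{j-1}=\varphi_j^{-1}(G_j\times\R_{\ge0}^{n-j})$.

For $s=(b,r)\in\A^j\times\R_{\ge0}^{n-j}$, we set $s_t=(h(b,t),r)$ and consider the compact space
\[W(s,t)=\{(t',y)\in[0,t]\times\Sigma_j:\varphi_j(y)=s_{t'}\}.\]
We call $t'$ the \emph{time} of $(t',y)$.

\begin{lem}\label{lem:lift}
Each connected component of $W(s,t)$ has exactly one point of time $t$. If $g$ divides some $F_i$, then $|g|$ is constant on each component.
\end{lem}

\begin{proof}
If $t\rho(b)=0$, the path is constant and the claim is clear. Assume next that $\rho(b)>0$ and $0<t<1$. Given $(t',y)\in W(s,t)$, represent $y$ by $x\in L^n$ and apply Proposition~\ref{prop:disc} with radius $t\rho(b)$. The component of $Z$ through $x$ has one point above the Gauss point of $\D$. Let $e(y)\in\A^n$ be its image. It is unchanged by extension of $L$, so it depends only on $y$.

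Now fix such an $x$ with $t'=0$. Let $\Gamma\subset Z$ be the preimage of the segment from $x_j$ to the Gauss point of $\D$. This segment lies above the path $(s_{t'})_{t'\le t}$, so $\Gamma$ maps onto $W(s,t)$. Let $Z'$ be a component of $Z$. The set $\Gamma\cap Z'$ is connected, because its projection to the segment is open and closed and has a fibre with one point. Any point of $\Gamma\cap Z'$ defines the same $\D$ and the same $Z$ after extension of $L$. Hence $e$ is constant on the image of $\Gamma\cap Z'$.

So $W(s,t)$ is a finite union of connected compact sets. Each of them has a single point of time $t$, and on each of them $e$ is constant and equal to that point. Two of them which meet therefore have the same point of time $t$. Both assertions follow for $t<1$.

Each of these sets also has a point of time $0$. Hence the number of components of $W(s,t)$ does not increase with $t<1$, and it is eventually constant. The part of $W(s,1)$ of time $<1$ thus has finitely many components, each with a single point at each time close to $1$. By compactness, this point moves continuously. Its limit set at time $1$ is connected and finite, hence a single point. Grouping the components by their limit proves the case $t=1$.
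\end{proof}

\begin{theo}\label{theo:retract}
There is a strong deformation retraction of $\A^n$ onto $\Sigma_0$ along which $|g|$ is constant for every $g$ dividing some $F_i$.
\end{theo}

\begin{proof}
It suffices to retract $\Sigma_j$ onto $\Sigma_{j-1}$. Define $H(y,t)$ by requiring that $(t,H(y,t))$ and $(0,y)$ lie in the same component of $W(\varphi_j(y),t)$. By Lemma~\ref{lem:lift} and the properties of $h$, only continuity remains to be checked.

Let $(y_\alpha,t_\alpha)$ be a net converging to $(y,t)$. Since $\varphi_j$ is proper, we may assume that $H(y_\alpha,t_\alpha)$ converges to some $y'$. If $y'\ne H(y,t)$, then $W(\varphi_j(y),t)$ is covered by two disjoint open subsets of $[0,1]\times\Sigma_j$, one containing $(0,y)$ and the other $(t,y')$. By properness again, they cover $W(\varphi_j(y_\alpha),t_\alpha)$ for large $\alpha$. They then separate $(0,y_\alpha)$ from $(t_\alpha,H(y_\alpha,t_\alpha))$, which is absurd.
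\end{proof}

\subsection{Polyhedral structure}\label{ssec:poly}

Let $\Sigma=\Sigma_0\cap\{F_1\cdots F_n\ne0\}$. The map $\trop:\Sigma\to\R^n$, $y\mapsto(v_y(F_i))_i$, is proper and open. We put
\[Y_i=F_i,\qquad\delta=d_1\cdots d_n,\qquad D=n\delta^2,\]
and give $Y_i$ the weight $d_i$. The $F_i$ have leading monomials $X_i^{d_i}$ for a graded lexicographic order. So the products $\X^a\Y^m$ with $a_i<d_i$ form a basis of $K[\X]$ compatible with the degree, and $K[\X]$ is free of rank $\delta$ over $K[\Y]$. In the characteristic polynomial $\chi_f=\sum_l a_lT^{\delta-l}$ of $f\in K[\X]$, the coefficient $a_l\in K[\Y]$ has weight at most $l\deg f$.

For $\gamma\in\R^n$, let $v_\gamma(\sum b_m\Y^m)=\min(\val b_m+m\cdot\gamma)$. The points $y\in\Sigma$ above $\gamma$ are the extensions of $v_\gamma$ to $K(\X)$. Their local degrees $\delta_y$ add up to $\delta$. The \emph{slopes} of $\chi_f$ at $\gamma$, that is, the valuations of its roots, are the $v_y(f)$ with multiplicities $\delta_y$.

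\begin{deftn}
A \emph{peak polynomial} for $y\in\Sigma$ is a nonzero polynomial $f$ of degree at most $D$ such that $v_y(f)<v_{y'}(f)$ for all other $y'$ in the same fibre of $\trop$.
\end{deftn}

\begin{prop}\label{prop:peak}
Over $K$, and over any finite extension of $K$, every point of $\Sigma$ has a peak polynomial.
\end{prop}

\begin{proof}
Let $y$ lie above $\gamma$. Filter $V=K[\X]_{\le D}$ by $w=\min_{y'}v_{y'}$, where $y'$ runs over the fibre. We have $\gr K=\mathbb F[\pi^{\pm1}]$, with $\mathbb F$ the residue field; put $\kappa=\mathbb F(\pi)$. Since $K$ is complete and discretely valued, $V$ has an orthogonal basis. So $\kappa\otimes\gr V$ has dimension $\dim V$.

Let $\ell_{y'}$ be the fraction field of the graded ring of $(K[\X],v_{y'})$. It has degree at most $\delta_{y'}$ over $\kappa(\Y)$, because independent homogeneous elements lift to elements which are independent over the completion of $K(\Y)$. Let $V_{y'}$ be the image of $\kappa\otimes\gr V$ in $\ell_{y'}$. If $y$ has no peak polynomial, the graded map from $\gr V$ to $\bigoplus_{y'\ne y}\ell_{y'}$ is injective, so that
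\[\dim V\le\sum_{y'\ne y}\dim_\kappa V_{y'}.\]

Let $N_D$ be the number of monomials in $\Y$ of weight at most $D$. We claim that $\dim V_{y'}\le\delta_{y'}N_D$. Order $\Q^n$ by weight and then lexicographically. Let $\lambda:\kappa(\Y)^\times\to\Z^n$ be the leading exponent. Up to sign, it is a valuation with residue field $\kappa$. Let $\lambda_i$ be its extensions to $\ell_{y'}$, with value groups $\Gamma_i\subset\Q^n$ and residue degrees $r_i$. The fundamental inequality gives $\sum_i[\Gamma_i:\Z^n]\,r_i\le\delta_{y'}$. Put $\lambda^*=\max_i\lambda_i$.

The image in $\ell_{y'}$ of the initial form of $f\in V$ is a root of the initial form of $\chi_f$. Hence it is integral over $\kappa[\Y]$, and its value under $\lambda^*$ has weight at most $D$. Both properties pass to all nonzero $\phi\in V_{y'}$. If $b_l\in\kappa[\Y]$ is the $l$th coefficient of the minimal polynomial of $\phi$, then $\lambda^*(\phi)=\max_{l\ge1}\lambda(b_l)/l$. So $\lambda^*(\phi)$ lies in the simplex of nonnegative vectors of weight at most $D$. Taking integer parts shows that each coset of $\Z^n$ has at most $N_D$ points in this simplex. The graded piece of $(V_{y'},\lambda^*)$ of degree $a$ has dimension at most $\sum_{i:\,a\in\Gamma_i}r_i$. Summing over $a$ proves the claim.

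Finally, the basis $\X^a\Y^m$ gives
\[\delta N_D\le\dim K[\X]_{\le D+\delta}\le(1+\delta/D)^n\dim V\le e^{1/\delta}\dim V.\]
Since $(1-1/\delta)e^{1/\delta}<1$, we get $\sum_{y'\ne y}\dim V_{y'}\le(\delta-1)N_D<\dim V$. So $y$ has a peak polynomial.
\end{proof}

Let $\cM$ be the set of nonzero $m\in\Z^n$ with $\|m\|_\infty\le2\delta^3D$. Let $\cA$ be the arrangement of the hyperplanes $m\cdot\gamma=a$ with $m\in\cM$ and $a\in\Z$. Its \emph{cells} are the relatively open polyhedra, of all dimensions, into which it divides $\R^n$.

\begin{prop}\label{prop:sheets}
(1) The preimage in $\Sigma$ of a cell $C$ is a topological disjoint union of \emph{sheets}, each mapped homeomorphically onto $C$. The closure of a sheet is a union of sheets and is mapped homeomorphically onto $\bar C$.

(2) If $f,g\in K[\X]_{\le D}$ are nonzero, then on each sheet $v_y(f)$ is affine and $v_y(f)-v_y(g)$ has constant sign.
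\end{prop}

\begin{proof}
Let $f$ have degree at most $D$ and coefficients in an extension $K'/K$ of degree at most $\delta$. Comparing two monomials of a coefficient of $\chi_f$, or two possible slopes of such polynomials, amounts to comparing $m\cdot\gamma$ with an element of $\val(K'^\times)$, where $\|m\|_\infty\le2\delta^2D$. After multiplying by the ramification index, we obtain hyperplanes of $\cA$. So on each cell the slopes of $\chi_f$ are affine, with constant multiplicities and constant order. In particular, (1) implies (2).

We prove (1) over $\Cp$; the other cases follow by taking Galois quotients. A point $y$ above $\gamma\in C$ has at most $\delta$ conjugates. Let $K_y$ be the fixed field of its stabilizer. Then $y$ is alone above its image over $K_y$, so it has a peak polynomial $f$ over $K_y$. Consider the points above $C$ at which the valuation of $f$ is among the $\delta_y$ smallest slopes of $\chi_f$. They form an open and closed set, which meets the fibre of $\gamma$ in $y$ only. Since $\trop$ is open and closed, every nonempty open and closed subset of $\trop^{-1}(C)$ maps onto $C$. Hence there are finitely many components, and each meets each fibre exactly once.

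A point of $\bar C$ has arbitrarily small neighbourhoods whose trace on $C$ is connected. The limit set of a sheet at this point is thus connected and finite. So the section over $C$ extends continuously to $\bar C$, and its restriction to each face is a sheet.
\end{proof}

\begin{ex}
Take $K=\Q_p$ and $F_1=X_1^p-1$. Over $\Cp$, the fibre of $\gamma$ has $p$ points if $\gamma>p/(p-1)$ and one point otherwise. The discriminant, a multiple of $(1+Y_1)^{p-1}$, does not see this wall.
\end{ex}

\subsection{Behaviour at infinity}\label{ssec:infty}

We now show that distant hyperplanes of $\cA$ are superfluous. We may assume $\delta\ge2$. Some $z=\sum\lambda^{i-1}X_i$ with $0\le\lambda\le n\delta^2$ has distinct conjugates $z_1,\dots,z_\delta$ over $K(\Y)$. Set
\[E(\Y,T)=\prod_{a\ne b}(T-z_a+z_b),\qquad\nu=\delta(\delta-1).\]
The total degree of $E$ is $\nu$. The valuations of its nonzero coefficients lie in $[-H_0,H_0]$ for a moderate $H_0$. Put $B_0=4\nu H_0+\nu^2\val(p)$. Let $N(\gamma)$ be the number of points of $\Sigma$ above $\gamma$.

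\begin{lem}\label{lem:annulus}
Let $w\in\Z^n$ be primitive. Assume that $|m\cdot\gamma|>B_0$ for all $m\in\cM$ with $m\cdot w\ne0$. Then $N(\gamma+tw)$ is constant for $t$ near $0$.
\end{lem}

\begin{proof}
Let $K_1$ be the completion for $v_\gamma$ of the field generated by the $\Y^m$ with $m\cdot w=0$, and let $L$ be its completed algebraic closure. Choose $u=\Y^{m_0}$ with $m_0\cdot w=1$. Then $v_{\gamma+tw}$ is the Gauss valuation of $K_1(u)$ with $\val u=v_\gamma(u)+t$.

Let $s$ be a slope of $E$ at $\gamma$. To a term of $E$ in $\Y^mT^l$, with coefficient of valuation $a$, we attach the value $a+m\cdot\gamma+ls$. The minimal value is attained at two terms $(m_1,l_1)$, $(m_2,l_2)$ with $l_1<l_2$. Put $q=(m_1-m_2)\cdot w/(l_2-l_1)$. Let $E_s$ be the sum of the terms with $m\cdot w+lq=m_1\cdot w+l_1q$. For any other term, the vector
\[m^*=(l_2-l_1)(m-m_1)+(l-l_1)(m_1-m_2)\]
lies in $\cM$ and satisfies $m^*\cdot w\ne0$. The excess of its value over the minimum, multiplied by $l_2-l_1$, differs from $m^*\cdot\gamma$ by at most $4\nu H_0$. This excess is therefore larger than $\nu\val(p)$.

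The same holds at every point of a thin closed annulus around $\val u=v_\gamma(u)$, with $s$ replaced by $s+qt$ when $\val u=v_\gamma(u)+t$. We pull this annulus back by $u=\tilde u^{\nu!}$ and let $A$ be its ring of functions over $L$. Up to a monomial, $E_s$ is a product of at most $\nu$ factors $T-\alpha u^q$ with $\alpha\in L$. Consequently, at each point of the annulus, each root $\omega$ of $E$ has valuation $s+qt$ for some $s$, and satisfies $|\omega/\mu-1|<|p|$ for one of the monomials $\mu=\alpha u^q$ of that valuation. If the annulus is thin enough, two of these monomials either have a constant ratio or have different absolute values everywhere.

Let $\omega=z_a-z_b$ with $a\ne b$. The open sets $\{|\omega/\mu-1|<|p|\}$ cover the connected spectrum of $A[z_1,\dots,z_\delta]$, and they are pairwise equal or disjoint. So one of them is everything. It follows that $\|\sigma\omega/\omega-1\|<|p|$ for all $\sigma$ in the Galois group over $\Frac A$. Since $|p|\le|\ell|$ for every prime $\ell$, the argument of Lemma~\ref{lem:steady}(2) shows that this group has no element of prime order. Hence all $z_a$ lie in $A$.

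Consider the group of automorphisms of $A$ generated by the absolute Galois group of $K_1$ and by the rotations of $\tilde u$ fixing $u$. It acts isometrically on the completion of $L(\tilde u)$ at the Gauss point of parameter $t$, and it fixes the completion of $K_1(u)$. By Ax's theorem~\cite{Ax}, the Galois invariants of $L$ are $K_1$. So the invariants in $A$ are Laurent series in $u$ over $K_1$. The orbits of the group on $\{z_a\}$ therefore correspond to the irreducible factors of $\chi_z$ over the completion of $K_1(u)$. Their number is $N(\gamma+tw)$, and it does not depend on $t$.
\end{proof}

\begin{prop}\label{prop:finite}
For a moderate $B$, Proposition~\ref{prop:sheets}(1) holds for the finite arrangement $\cA_B$ of the hyperplanes of $\cA$ with $|a|\le B$. So does (2) for the input polynomials.
\end{prop}

\begin{proof}
Given $\gamma$, let $\Lambda$ be the real span of the $m\in\cM$ with $|m\cdot\gamma|\le B_0$. By Cramer's rule, there is a moderate $B$, independent of $\gamma$, such that $|m\cdot\gamma|<B$ for all $m\in\cM\cap\Lambda$. Applying Lemma~\ref{lem:annulus} to an integral basis of $\Lambda^\perp$, we get $N(\gamma'+w)=N(\gamma')$ for $\gamma'$ near $\gamma$ and small $w\in\Lambda^\perp$.

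Choose such a $w$ with $m\cdot(\gamma+w)\notin\Z$ for all $m\in\cM\setminus\Lambda$. If $\gamma'$ is close enough to $\gamma$ and lies in the same cell of $\cA_B$, then $\gamma'+w$ and $\gamma+w$ lie in the same cell of $\cA$. Thus
\[N(\gamma')=N(\gamma'+w)=N(\gamma+w)=N(\gamma).\]
So $N$ is constant on each cell of $\cA_B$. A proper open map with finite fibres of constant cardinality is a covering, and cells are convex. The rest is as before. For (2) we enlarge $B$, using that $\chi_f$ has moderate size when $f$ is an input polynomial.
\end{proof}

\subsection{Comparison results}

The set $S$ need not meet $\Sigma$, so we thicken it. For $t\ge0$, define $S_t$ by~\eqref{eq:S}, with each condition replaced by $v_x(f_i)\ge\min(v_x(g_i),t)$. These sets are compact and decreasing, and their intersection is $S$.

\begin{prop}\label{prop:compare}
There are moderate integers $t_0,t_1$ such that $S$ is homotopy equivalent to
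\[\Delta=S_{t_0}\cap\trop^{-1}([-t_1,t_1]^n)\subset\Sigma .\]
\end{prop}

\begin{proof}
We first show that $S_t\cap\Sigma\subset S_t$ is a homotopy equivalence. Replace a point by the Gauss point of the polydisc of radius $\theta|\pi|^t$ around it, for $\theta\in[0,1]$. Along this homotopy the absolute value of a polynomial does not decrease. If $f$ has integral coefficients, it stays below $\max(|f(x)|,|\pi|^t)$. So the homotopy preserves $S_t$ and $U=\{F_1\cdots F_n\ne0\}$, and it ends in $U$. Hence $S_t\cap U\subset S_t$ is an equivalence. By Theorem~\ref{theo:retract}, $S_t\cap U$ retracts by deformation onto $S_t\cap\Sigma$.

Let $\sigma\subset\B^n$ be a sheet for $\cA_B$ and $J$ a set of indices. We call $(\sigma,J)$ admissible if, for some $a$, we have $|f_i|\le|g_i|$ on $\sigma$ for all $i\in I_a\setminus J$. The sets
\[P(\sigma,J,t)=\{y\in\bar\sigma:v_y(f_i)\ge t\text{ for all }i\in J\},\]
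for admissible pairs, have union $S_t\cap\Sigma$. The intersection of $P(\sigma,J,t)$ and $P(\sigma',J',t)$ is the union of the $P(\sigma'',J\cup J',t)$ with $\sigma''\subset\bar\sigma\cap\bar\sigma'$. Each piece is a convex polyhedron, given by inequalities in $(\gamma,t)$ with moderate integer coefficients. By Cramer's rule, there is a moderate $t_0$ such that a piece which is nonempty for $t=t_0$ is nonempty for all $t$. Likewise, there is a moderate $t_1$ such that each nonempty $P(\sigma,J,t_0)$ meets $\Delta$.

For $t\ge t_0$, consider the inclusions of $S_t\cap\Sigma$ and of $\Delta$ into $S_{t_0}\cap\Sigma$. On each piece, they are inclusions of convex polyhedra which are both empty or both nonempty. Order the pairs by $(\sigma',J')\le(\sigma,J)$ if $\sigma'\subset\bar\sigma$ and $J'\supset J$. A nonempty lower set either has a greatest element or is the union of two smaller lower sets. By induction on lower sets and the gluing lemma for homotopy equivalences, both inclusions are equivalences.

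It follows that $S_t\subset S_{t_0}$ is an equivalence for $t\ge t_0$, and that $S_{t_0}\simeq\Delta$. A compact polyhedron $P$ is a neighbourhood extensor for compact spaces. So the sets of homotopy classes satisfy $[S,P]=\varinjlim_t[S_t,P]=[S_{t_0},P]$. By~\cite{HL}, $S$ has the homotopy type of a compact polyhedron. Yoneda's lemma now shows that $S\subset S_{t_0}$ is an equivalence.
\end{proof}

\section{Algorithms}\label{sec:algo}

We use the classical algorithms for number fields: factorization of polynomials, $p$-maximal orders, primes above $p$ and their valuations, and Hermite forms~\cite{Le,BL}. We also construct irreducible polynomials over $\mathbb F_p$~\cite{Sh}. All of this takes deterministic time polynomial in $p$, the degrees and the bit sizes.

\subsection{Computing a fibre}

The idea is to replace $v_\gamma$ by an algebraic point which imitates it in low degree.

\begin{lem}\label{lem:sample}
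Let $K'/K$ be finite. Let $c\in\Cp^n$ satisfy $\val g(c)=v_\gamma(g)$ for all $g\in K'[\Y]_{\le\delta D}$. Then for each solution $Q\in\Cp^n$ of $F(Q)=c$, there is a unique point $y(Q)$ of $\Sigma$ over $K'$, above $\gamma$, such that
\[\val f(Q)=v_{y(Q)}(f)\quad\text{for all }f\in K'[\X]_{\le D}.\]
Each $y$ above $\gamma$ arises from $\delta_y$ solutions, counted with multiplicity.
\end{lem}

\begin{proof}
Uniqueness follows from Proposition~\ref{prop:peak}. Let $f$ be a peak polynomial for $y$ and let $0\ne g\in K'[\X]_{\le D}$. We apply the hypothesis to the coefficients of the norm of $1+fT_1+gT_2$. For all real $s_1,s_2$, this gives
\[\sum_{y'}\delta_{y'}\min(0,v_{y'}(f)+s_1,v_{y'}(g)+s_2)=\sum_Q\min(0,\val f(Q)+s_1,\val g(Q)+s_2).\]
Taking $s_2$ large, we see that $\val f(Q)$ has minimum $v_y(f)$, attained at $\delta_y$ solutions. Now differentiate in $s_1$, at a value slightly below $-v_y(f)$. For almost all $s$, we find that the number of these solutions with $\val g(Q)>s$ is $\delta_y$ if $v_y(g)>s$, and $0$ otherwise. So they all satisfy $\val g(Q)=v_y(g)$. Since $\sum\delta_y=\delta$, every solution is accounted for.
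\end{proof}

Let $\gamma\in\frac1e\Z^n$ and $\Omega=\delta^3D+1$. Let $\varpi$ be a root of $p$ of valuation $1/e$. Let $\theta$ be an algebraic integer whose minimal polynomial is irreducible modulo $p$, of degree $\Omega^n[k(\varpi):\Q]$. We set
\begin{equation}\label{eq:c}
c_i=\varpi^{e\gamma_i}\,\theta^{\Omega^{i-1}}.
\end{equation}
The residues of the $\theta^l$, $0\le l<\Omega^n$, are linearly independent over the residue field of $K(\varpi)$. Hence $\val g(c)=v_\gamma(g)$ for all $g\in K[\Y]$ of degree $<\Omega$.

It follows that \emph{Lemma~\ref{lem:sample} applies to this $c$ whenever $[K':K]\le\delta^2$}. Indeed, all conjugates of $g\in K'[\Y]_{\le\delta D}$ satisfy $\val g(c)\ge v_\gamma(g)$, and equality holds for their product.

\begin{lem}\label{lem:bound}
If $\|\gamma\|_\infty$ is moderate, there is a moderate $B_1$ such that $|v_y(f)|\le B_1$ for all $y$ above $\gamma$ and all $f\in K[\X]_{\le D}$ whose coefficients have minimal valuation $0$.
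\end{lem}

\begin{proof}
Since the $F_i$ are monic, the values $X_i(y)$ and the roots of $F_i(X_1(y),\dots,X_{i-1}(y),T)$ are bounded by some $r\ge1$ with $\log r$ moderate. This bounds $|f(y)|$ from above. Over the preceding coordinates, $X_i(y)$ realizes the Gauss point of a disc centred at such a root, of radius $\rho\ge|F_i(y)|/r^{d_i-1}$. If $f=\sum_{l\le D}b_lX_i^l$ with $b_l\in K[X_1,\dots,X_{i-1}]$, expansion at that root gives $|f(y)|\ge(\min(1,\rho)/r)^D\max|b_l(y)|$. We conclude by induction on $i$.
\end{proof}

Let $\mathcal O$ be a $p$-maximal order of $k$.

\begin{algo}[\texttt{fibre}]\label{algo:fibre}
\emph{Input:} $\gamma\in\frac1e\Z^n$. \emph{Output:} for each $y$ above $\gamma$, a solution $Q$ with $y(Q)=y$, a peak polynomial and $\delta_y$.
\begin{enumerate}\itemsep0pt
\item Construct $c$ by~\eqref{eq:c}. Solve $F(Q)=c$ in number fields equipped with primes above the given one.
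\item Let $\mathcal V$ be the set of all $a\in[-B_1,B_1]$ lying in the value group of one of these fields. For each $Q$ and $a\in\mathcal V$, compute $\Lambda_Q(a)=\{f\in\mathcal O[\X]_{\le D}:\val f(Q)>a\}$.
\item Keep one $Q$ for each distinct family $(\Lambda_Q(a))_a$.
\item For each remaining $Q$, find $a$ and a basis element $f$ of $\bigcap_{Q'\ne Q}\Lambda_{Q'}(a)$ outside $\Lambda_Q(a)$. Return $Q$, $f$ and the multiplicity of the least slope of $\chi_f$ at $\gamma$.
\end{enumerate}
\end{algo}

\begin{prop}\label{prop:fibre}
Algorithm~\ref{algo:fibre} is correct. It runs in moderate time if $e$ and $\|\gamma\|_\infty$ are moderate.
\end{prop}

\begin{proof}
After scaling and approximation, $y$ has a peak polynomial in $\mathcal O[\X]$ with a coefficient of valuation $0$. Its valuation $a$ at $y$ lies in $\mathcal V$ by Lemmas~\ref{lem:sample} and~\ref{lem:bound}. It belongs to $\Lambda_Q(a)$ exactly when $y(Q)\ne y$. So step~3 keeps one solution for each $y$, step~4 succeeds, and its output is a peak polynomial. All fields and all $\Z$-modules involved have moderate rank. Each $\Lambda_Q(a)$ is the kernel of an explicit map to a finite group whose order has moderate bit length.
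\end{proof}

\subsection{Computing the homotopy type}

\begin{algo}[\texttt{homotopy type}]\label{algo:main}
\emph{Input:} a set $S$ as in~\eqref{eq:S}. \emph{Output:} a simplicial complex.
\begin{enumerate}\itemsep0pt
\item Compute a tower and the bounds $t_0,t_1$.
\item List the cells $C$ of $\cA$ in $[-t_1,t_1]^n$, with their face relations and a rational point $\gamma_C\in C$.
\item Call \texttt{fibre}$(\gamma_C)$ for each $C$. Keep the pairs $(C,y)$ with $y\in S_{t_0}$, as tested on the solution $Q$.
\item Declare $(C',y')\le(C,y)$ if $C'\subset\bar C$ and, for the peak polynomial $f$ of $y'$, the value $v_y(f)$ is among the $\delta_{y'}$ smallest slopes of $\chi_f$ at $\gamma_C$.
\item Return the complex of chains of this ordered set.
\end{enumerate}
\end{algo}

\begin{theo}\label{theo:main}
Algorithm~\ref{algo:main} returns a simplicial complex of dimension at most $n$ which is homotopy equivalent to $S$. It is deterministic and uses $\tau^{2^{O(n)}}$ bit operations.
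\end{theo}

\begin{proof}
Apply Proposition~\ref{prop:sheets} to the input polynomials and to $\pi^{t_0}$. It shows that the compact set $\Delta$ is a union of sheets, hence a regular cell complex. Its cells are the pairs kept in step~3.

In step~4, the least slope of $\chi_f$ at $\gamma_{C'}$ has multiplicity $\delta_{y'}$. The gap after the $\delta_{y'}$ smallest slopes persists near $\gamma_{C'}$, hence on all of $C$. So the condition of step~4 defines an open and closed subset of the preimage of $C\cup\{\gamma_{C'}\}$, whose only point above $\gamma_{C'}$ is $y'$. It holds for $y$ exactly when the closure of the sheet of $y$ contains $y'$. The output is thus the barycentric subdivision of $\Delta$, and Proposition~\ref{prop:compare} applies.

A moderate number of hyperplanes meet the box. So the number of cells is moderate, and they can be listed in moderate time by inserting the hyperplanes one at a time and using linear programming. For $\gamma_C$ we take the barycentre of a maximal affinely independent set of vertices of $\bar C$. Its denominator is moderate by Cramer's rule. Lemma~\ref{lem:tower} and Proposition~\ref{prop:fibre} give the bound.
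\end{proof}

In particular, the connected components of $S$, presentations of their fundamental groups and the groups $H_i(S,\Z)$ are computable within the same bound.

\subsection{Geometric Betti numbers}

A field over which all the sheets of $\Delta_{\Cp}$ are defined may have very large degree. For Betti numbers, it is enough to treat one sheet at a time.

\begin{lem}\label{lem:field}
Let $Q$ solve $F(Q)=c$, with $c$ given by~\eqref{eq:c}. Then some point of $\Sigma_{\Cp}$ above $y(Q)\in\Sigma_K$ is fixed by the absolute Galois group of $K(Q)$.
\end{lem}

\begin{proof}
For $\bar y\in\Sigma_{\Cp}$ above $\gamma$, let $K_{\bar y}$ be the fixed field of its stabilizer; it has degree at most $\delta$. Say that $Q$ belongs to $\bar y$ if Lemma~\ref{lem:sample}, over $K_{\bar y}$, sends $Q$ to the image of $\bar y$. Applying the lemma over composita $K_{\bar y}K_{\bar y'}$, we see that $Q$ belongs to at most one point. Since $\sum\delta_{\bar y}=\delta$, it belongs to exactly one. This point lies above $y(Q)$, and by uniqueness it is fixed by every automorphism fixing $Q$.
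\end{proof}

\begin{theo}\label{theo:betti}
The rational Betti numbers of $S_{\Cp}$ can be computed in $\tau^{2^{O(n)}}$ bit operations.
\end{theo}

\begin{proof}
By Proposition~\ref{prop:compare}, we may replace $S_{\Cp}$ by $\Delta_{\Cp}$. Orient each sheet $\sigma$ like its cell $C$, and let $\delta_\sigma$ be its local degree at $\gamma_C$. Over any base field, we equip the rational cellular chains with the scalar product for which sheets are orthogonal and $\langle\sigma,\sigma\rangle=1/\delta_\sigma$. Let $\Pi$ be the orthogonal projection onto the $i$-cycles orthogonal to all boundaries. The $i$th Betti number is its trace $\sum_\sigma\Pi_{\sigma\sigma}$.

Let $K'/K$ be finite. Send each sheet of $\Delta_{K'}$ to the average of the sheets of $\Delta_{\Cp}$ above it. This identifies the chain complex of $\Delta_{K'}$ isometrically with the Galois invariant chains. Since $\Pi$ commutes with the Galois action, $\Pi_{\sigma\sigma}$ can be computed in $\Delta_{K'}$ whenever $\sigma$ is fixed over $K'$.

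Now take an $i$-dimensional sheet of $\Delta_K$, represented by $y=y(Q)$, and let $K'=K(Q)$. We compute $\Delta_{K'}$ by steps 2--4 of Algorithm~\ref{algo:main}, with the same tower and the same $t_0,t_1$. For this we use the finer arrangement $m\cdot\gamma\in\val(K'^\times)$, keep the $\gamma_C$ among the sample points, and then merge adjacent sheets lying over the same cell of $\cA$. The peak polynomial of $y$ identifies the sheets above $y$.

The geometric sheets above $y$ are conjugate, and one of them is fixed over $K'$ by Lemma~\ref{lem:field}. So any sheet $\sigma$ of $\Delta_{K'}$ above $y$ with $\delta_\sigma$ minimal has a single geometric sheet above it. The geometric sheets above $y$ therefore contribute $(\delta_y/\delta_\sigma)\Pi_{\sigma\sigma}$ to the trace. There are moderately many $y$, and each $K'$ has moderate degree.
\end{proof}

\begin{rem}
Running Algorithm~\ref{algo:main} over a Galois extension containing all the $K(Q)$ gives the full homotopy type of $S_{\Cp}$, at the cost of one more exponential. We do not know how to avoid this cost. Nor do we know whether the exponent $2^{O(n)}$ can be replaced by $n^{O(1)}$. We have not implemented the algorithms.
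\end{rem}

\section{Applications}\label{sec:appl}

\subsubsection*{Algebraic varieties.}

\begin{theo}\label{theo:var}
Let $V\subset\mathbb P^{n-1}$ be the locus where homogeneous polynomials $f_i$ all vanish and homogeneous polynomials $h_l$ do not all vanish. Then Theorems~\ref{theo:main} and~\ref{theo:betti} hold for $V^{\mathrm{an}}$: its homotopy type over $K$ and its Betti numbers over $\Cp$ are computable in $\tau^{2^{O(n)}}$ bit operations.
\end{theo}

\begin{proof}
The set $S=\{\max|X_i|=1,\ f_i=0\text{ for all }i\}$ has the form~\eqref{eq:S}. Let $S'\subset S$ be the locus where some $h_l$ is nonzero. For $x\in S'$ and $\theta\in[0,1]$, consider the seminorm sending $f$ to the Gauss norm of radius $\theta$ of $f((1+u)x)$, as a polynomial in $u$. This retracts $S'$ by deformation onto a section of $S'\to V^{\mathrm{an}}$. The projective case, where $S'=S$, follows.

In general, $S'$ is exhausted by the sets $S^{(r)}=S\cap\bigcup_l\{|\pi^r|\le|h_l|\}$. We include the $h_l$ among the input polynomials. In the proof of Proposition~\ref{prop:compare}, we add to the pieces the conditions $v_y(h_l)\le r$, for $l$ in a nonempty set. Such a piece is nonempty for all $t$ if and only if it is nonempty for some $t$ and its recession cone in $(\gamma,t)$ has a direction along which $t$ increases. The second condition does not involve $r$, and the first is independent of $r$ beyond a moderate $r_0$. Taking $t$ large, we find that $S^{(r_0)}\subset S^{(r)}$ is an equivalence for $r\ge r_0$. Every compact subset of $S'$ lies in some $S^{(r)}$. So $S^{(r_0)}\subset S'$ is a weak equivalence, and an equivalence by~\cite{HL}. We apply the two theorems to $S^{(r_0)}$.
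\end{proof}

If $V$ is projective and has a strictly semistable model, then $V^{\mathrm{an}}$ retracts onto the dual complex of the special fibre~\cite{Be99}. We thus obtain this complex up to homotopy without constructing the model. For any $V$ and $\ell\ne p$, Berkovich~\cite{Be00} identified $H^i(V^{\mathrm{an}}_{\Cp},\Q_\ell)$ with the part of $H^i_{\text{\'et}}(V_{\bar K},\Q_\ell)$ where the Frobenius eigenvalues are roots of unity. For fixed $n$, the dimension of this weight zero part is therefore computable in polynomial time.

\subsubsection*{Tate series at finite precision.}

Let $f_1,\dots,f_m$, with $m\le n$, lie in the integral Tate algebra $K\{\X\}^\circ$. Let $I$ be the ideal generated by the $f_i$ and the $m\times m$ minors of their Jacobian matrix. The system defines a smooth complete intersection exactly when $\pi^a\in I$ for some $a$. For a given $a$, this is equivalent to $\pi^a\in I+(\pi^{a+1})$. So it can be certified at finite precision with the Gr\"obner bases of~\cite{CVV}.

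\begin{theo}
Assume that $\pi^a\in I$ and $N>2a$. Then the homotopy type of the spectrum $Z$ of $K\{\X\}/(f_1,\dots,f_m)$ depends only on the $f_i$ modulo $\pi^N$. It is computed by Algorithm~\ref{algo:main} applied to $S=\{|\hat f_i|\le|\pi^N|\text{ for all }i\}$, for any polynomials $\hat f_i\equiv f_i\pmod{\pi^N}$.
\end{theo}

\begin{proof}
We have $S=\{|f_i|\le|\pi^N|\text{ for all }i\}$, and we retract this set onto $Z$ by Newton's method, as in~\cite{El}. Using adjugate matrices, we find a matrix $G$ over $K\{\X\}^\circ$ with $\mathrm{Jac}(f)\,G\equiv\pi^a\,\mathrm{Id}$ modulo the $f_i$. On $S$, the matrix $\pi^{-a}\mathrm{Jac}(f)\,G$ is then integral with integral inverse. For $x\in S$ and $|\lambda|\le1$, consider the equation
\[f(x+G(x)y)=(1-\lambda)f(x).\]
By Taylor's formula, it is a fixed point equation on $|y|\le|\pi|^{N-a}$ for a contraction of ratio at most $|\pi|^{N-2a}$. Its solution defines a morphism $\Psi:S\times\B^1\to S$, $(x,\lambda)\mapsto x+G(x)y$. We have $\Psi(x,0)=x$, $\Psi(x,1)\in Z$, and $\Psi(x,\lambda)=x$ for $x\in Z$. Letting $\lambda$ travel from $0$ to $1$ through the Gauss points in each fibre of $S\times\B^1\to S$ gives a strong deformation retraction.
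\end{proof}

\begin{thebibliography}{99}\small\itemsep0pt
\bibitem{AW} K. Arzdorf, S. Wewers. Another proof of the semistable reduction theorem. arXiv:1211.4624.
\bibitem{Ax} J. Ax. Zeros of polynomials over local fields: the Galois action. \emph{J. Algebra} 15 (1970).
\bibitem{BP} S. Basu, D. Patel. VC density of definable families over valued fields. \emph{J. Eur. Math. Soc.} 23 (2021).
\bibitem{Be90} V. Berkovich. \emph{Spectral theory and analytic geometry over non-Archimedean fields}. AMS, 1990.
\bibitem{Be93} V. Berkovich. \'Etale cohomology for non-Archimedean analytic spaces. \emph{Publ. Math. IH\'ES} 78 (1993).
\bibitem{Be99} V. Berkovich. Smooth $p$-adic analytic spaces are locally contractible. \emph{Invent. Math.} 137 (1999).
\bibitem{Be00} V. Berkovich. An analog of Tate's conjecture over local and finitely generated fields. \emph{Int. Math. Res. Not.} (2000).
\bibitem{BL} J. Buchmann, H. W. Lenstra. Approximating rings of integers. \emph{J. Th\'eor. Nombres Bordeaux} 6 (1994).
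\bibitem{CVV} X. Caruso, T. Vaccon, T. Verron. Gr\"obner bases over Tate algebras. \emph{Proc. ISSAC} 2019.
\bibitem{Col} G. Collins. Quantifier elimination for real closed fields by cylindrical algebraic decomposition. LNCS 33, 1975.
\bibitem{Du} A. Ducros. Espaces de Berkovich, polytopes, squelettes et th\'eorie des mod\`eles. \emph{Confluentes Math.} 4 (2012).
\bibitem{El} R. Elkik. Solutions d'\'equations \`a coefficients dans un anneau hens\'elien. \emph{Ann. Sci. \'ENS} 6 (1973).
\bibitem{He} P. A. Helminck. A symbolic algorithm for calculating power series expansions and dual intersection graphs of semistable models. arXiv:2306.03879.
\bibitem{HL} E. Hrushovski, F. Loeser. \emph{Non-archimedean tame topology and stably dominated types}. Ann. of Math. Studies 192, 2016.
\bibitem{KK} K. Kaveh, A. Khovanskii. Newton--Okounkov bodies, semigroups of integral points, graded algebras and intersection theory. \emph{Ann. of Math.} 176 (2012).
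\bibitem{Le} H. W. Lenstra. Algorithms in algebraic number theory. \emph{Bull. Amer. Math. Soc.} 26 (1992).
\bibitem{Lu} W. L\"utkebohmert. Riemann's existence problem for a $p$-adic field. \emph{Invent. Math.} 111 (1993).
\bibitem{Os} O. Ossen. Semistable reduction of covers of degree $p$. arXiv:2404.16105.
\bibitem{SS} J. Schwartz, M. Sharir. On the ``piano movers'' problem II. \emph{Adv. Appl. Math.} 4 (1983).
\bibitem{Sh} V. Shoup. New algorithms for finding irreducible polynomials over finite fields. \emph{Math. Comp.} 54 (1990).
\end{thebibliography}

\end{document}
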